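\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\L{{\mathcal L}}
\def\ba{{\bf a}}

\begin{document}

\title[A short proof of the Barral--Feng theorem]{A short proof of the Barral--Feng theorem on typical self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barral and Feng on the multifractal formalism for self-affine measures with typical translations. Their analysis of absolutely continuous projections is replaced by the pigeonhole principle, applied at points whose digits alternate between two laws.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

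The local dimension of a measure records how fast the mass of a shrinking ball decays, and multifractal analysis asks how large the set of points with a given rate is. Let $\xi$ be a compactly supported Borel probability measure on $\R^d$, and let $B_r(z)$ be the closed ball of center $z$ and radius $r$. Write $\underline d(\xi,z)$ and $\overline d(\xi,z)$ for the lower and upper limits of $\log\xi(B_r(z))/\log r$ as $r\to0$, and put
$$
E(\xi,\alpha)=\{z:\ \underline d(\xi,z)=\overline d(\xi,z)=\alpha\},\qquad
\underline E(\xi,\alpha)=\{z:\ \underline d(\xi,z)=\alpha\}.
$$
The multifractal formalism predicts that $\alpha\mapsto\dim_HE(\xi,\alpha)$ is the Legendre transform of the $L^q$-spectrum
$$
\tau(\xi,q)=\liminf_{r\to0}\frac{\log\sup\sum_j\xi(B_j)^q}{\log r},
$$
where $\{B_j\}$ runs over the families of disjoint balls of radius $r$ centered in ${\rm supp}\,\xi$. The prediction is correct for separated self-similar measures \cite{CM92,Ols95} and, to a large extent, for many overlapping ones \cite{BF21,BSS}. This paper concerns self-affine measures with typical translations.

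Throughout, $m\ge2$, the maps $T_1,\dots,T_m$ are invertible linear maps of $\R^d$ with
$$
\|T_i\|<1/2\qquad(1\le i\le m),
$$
and $p=(p_1,\dots,p_m)$ is a probability vector with positive entries. For $\ba=(a_1,\dots,a_m)\in\R^{md}$, set $S_i=T_i+a_i$ and let $\mu^\ba$ be the probability measure satisfying $\mu^\ba=\sum_ip_i\,\mu^\ba\circ S_i^{-1}$. ``Almost every $\ba$'' refers to the Lebesgue measure $\L^{md}$. For a word $I=i_1\dots i_n\in\Sigma_n:=\{1,\dots,m\}^n$, write $T_I=T_{i_1}\cdots T_{i_n}$ and $p_I=p_{i_1}\cdots p_{i_n}$.

\begin{de}[\cite{Fal88}]
Let $\alpha_1(T)\ge\dots\ge\alpha_d(T)$ be the singular values of $T$. If $k\le t\le k+1$ with $k\in\{0,\dots,d-1\}$, put $\phi^t(T)=\alpha_1(T)\cdots\alpha_k(T)\,\alpha_{k+1}(T)^{t-k}$. If $t\ge d$, put $\phi^t(T)=|\det T|^{t/d}$.
\end{de}

For $q>0$, $q\ne1$, consider the set of $t\ge0$ such that
\begin{equation}\label{e-series}
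\sum_{n\ge1}\sum_{I\in\Sigma_n}\phi^t(T_I)^{1-q}p_I^q<\infty .
\end{equation}
Let $s(q)$ be its infimum if $q<1$ and its supremum if $q>1$. Define
$$
D(q)=(q-1)s(q),\qquad \tau(q)=(q-1)\min\{s(q),d\}.
$$
These functions were introduced by Falconer, who proved the following.

\begin{thm}[\cite{Fal99}]\label{thm-F}
If $1<q\le2$, then $\tau(\mu^\ba,q)=\tau(q)$ for almost every $\ba$.
\end{thm}

Barral and Feng then obtained the dimensions of the level sets. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.3]{BF13}}]\label{thm-main}\

\begin{itemize}
\item[(i)] Let $0<q<1$ and $s(q)<1$. Let $\alpha\in\{D'(q-),D'(q+)\}$ satisfy $\alpha q-D(q)\le1$. Then for almost every $\ba$ we have $\tau(\mu^\ba,q)=\tau(q)=D(q)$, the set $E(\mu^\ba,\alpha)$ is non-empty, and
$$\dim_HE(\mu^\ba,\alpha)=\alpha q-\tau(q).$$
\item[(ii)] Let $1<q<2$ and $T_i={\rm diag}(t_{i,1},\dots,t_{i,d})$ with $\frac12>t_{i,1}>\dots>t_{i,d}>0$. Suppose that $s(q)\in(k,k+1)$ for some $k\in\{0,\dots,d-1\}$. Then $\alpha=D'(q)$ exists. If also $\alpha q-D(q)\in(k,k+1)$, then for almost every $\ba$ the set
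$$E(\mu^\ba,\alpha)\ \text{ if }k=0,\qquad \underline E(\mu^\ba,\alpha)\ \text{ if }k>0,$$
is non-empty and has Hausdorff dimension $\alpha q-\tau(q)$.
\end{itemize}
\end{thm}

As in \cite{BF13}, the problem is to find a measure $\lambda$ on the symbolic space with two properties. Its image in $\R^d$ should have dimension at least $\alpha q-D(q)$, and at its typical points the local dimension of $\mu^\ba$ should be at most $\alpha$. Barral and Feng take for $\lambda$ an equilibrium state. They obtain it from the sub-additive thermodynamic formalism \cite{CFH08,FH10} and control its image by a theorem of Jordan, Pollicott and Simon \cite{JPS07}.

The hard case is $k>0$. A cylinder is then a thin box, much longer than the relevant ball, and one must know how $\mu^\ba$ spreads its mass along this box near points that are typical for a \emph{different} measure. In \cite[Sections 4 and 5]{BF13} both measures are projected to $\R^k$ and shown to be absolutely continuous. They are compared through a theorem on equivalence with Lebesgue measure, due essentially to Shmerkin \cite{Shm06}, and an estimate on small rectangles is transferred from one to the other. The later deterministic results of Batsis, K\"aenm\"aki and Kempton \cite{BKK} for dominated planar systems also rest on information about projections.

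We avoid this comparison by changing $\lambda$. On rapidly growing blocks, we draw the digits alternately from the equilibrium law and from $p$ itself. After a block of the first kind, the point is placed inside its cylinder just as a $\mu^\ba$-typical point would be. The pigeonhole principle then gives the required mass, for \emph{every} $\ba$. The blocks of the second kind cost no dimension: when $q>1$, the Lyapunov dimension of the Bernoulli measure with weights $p$ is at least $s(q)$, and $s(q)\ge\alpha q-D(q)$. No projection to $\R^k$, absolute continuity, density theorem or exact dimensionality is needed.

This choice of $\lambda$ is the main new point. Piecewise Bernoulli measures are themselves a familiar tool for self-affine carpets (see e.g.\ \cite{BR18}), and our pigeonhole lemma is a variant of one due to Jordan, recorded in \cite[Section 2]{FLM23}. In part (i) we keep the strategy of \cite{BF13}, but produce the measure by a single averaging argument, without the variational principle. Apart from textbook facts, the only result quoted without proof is the transversality estimate of Falconer and Solomyak (Lemma \ref{lem-trans}). In particular, we prove the half of Theorem \ref{thm-F} that we use.

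Section \ref{S-2} collects three standard lemmas, with their proofs. In Section \ref{S-3} we attach measures to the derivatives of $D$. Section \ref{S-4} contains the upper bounds for local dimensions, and Theorem \ref{thm-main} is proved in Section \ref{S-5}. Section \ref{S-6} contains two remarks.

\section{Preliminaries}\label{S-2}

\subsection{Notation}
Let $\Sigma=\{1,\dots,m\}^\N$, with the shift $\sigma$. We write $x|n$ for the first $n$ digits of $x$, $[I]$ for the cylinder of a word $I$, and $x\wedge y$ for the longest common prefix of $x$ and $y$. Put $\pi^\ba x=\lim_nS_{x_1}\circ\dots\circ S_{x_n}(0)$, and $\lambda^\ba=\lambda\circ(\pi^\ba)^{-1}$ for a probability measure $\lambda$ on $\Sigma$. This is consistent with the notation $\mu^\ba$ if $\mu$ denotes the Bernoulli measure $p^\N$.

Let $c=\min_i\alpha_d(T_i)$. For $I\in\Sigma_n$ and $t<t'$,
\begin{equation}\label{e-basic}
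c^n\le\alpha_j(T_I)\le2^{-n},\qquad \|T_{Ii}\|\ge c\|T_I\|,\qquad \phi^{t'}(T_I)\le2^{-n(t'-t)}\phi^t(T_I).
\end{equation}
Given $\ba$, let $R>0$ be the diameter of a ball containing $\pi^\ba(\Sigma)$. Then $\pi^\ba[I]$ has diameter at most $R\|T_I\|$, and it lies in a box with sides $R\alpha_1(T_I),\dots,R\alpha_d(T_I)$. Once $q$ and $\alpha$ are fixed, we abbreviate
$$
s=s(q),\qquad\gamma=\alpha q-D(q).
$$

\subsection{Two consequences of transversality}

\begin{lem}[{\cite[Lemma 3.1]{Fal88}, \cite[Proposition 3.1]{Sol98}}]\label{lem-trans}
Let $\rho>0$ and let $t\in(0,d)$ be non-integral. There is a constant $C$ such that for all distinct $x,y\in\Sigma$,
$$
\int_{|\ba|\le\rho}|\pi^\ba x-\pi^\ba y|^{-t}\,d\ba\le\frac{C}{\phi^t(T_{x\wedge y})}.
$$
\end{lem}

For a probability measure $\lambda$ on $\Sigma$, define
$$
V^\ba_t\lambda(x)=\int|\pi^\ba x-\pi^\ba y|^{-t}\,d\lambda(y),\qquad
U_t\lambda(x)=\sum_{n\ge0}\frac{\lambda[x|n]}{\phi^t(T_{x|n})}.
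$$
For non-integral $t\in(0,d)$ we have
\begin{equation}\label{e-UV}
\lambda^\ba(B_r(\pi^\ba x))\le r^t\,V_t^\ba\lambda(x),\qquad
\int_{|\ba|\le\rho}V_t^\ba\lambda(x)\,d\ba\le C\,U_t\lambda(x).
\end{equation}
The first inequality is Markov's. The second follows from Lemma \ref{lem-trans} on sorting the points $y$ by the length of $x\wedge y$; if $x$ is an atom, its right side is infinite.

The next lemma is the usual potential-theoretic bound \cite{Fal88,JPS07}. As in \cite{FLM23}, the measure need not be invariant.

\begin{lem}\label{lem-dim}
Let $0<\gamma\le d$, and suppose that
\begin{equation}\label{e-A}
\limsup_{n\to\infty}\frac1n\log\frac{\lambda[x|n]}{\phi^\gamma(T_{x|n})}\le0\qquad\text{for $\lambda$-a.e. }x.
\end{equation}
Then for almost every $\ba$, the measure $\lambda^\ba$ vanishes on all Borel sets of Hausdorff dimension less than $\gamma$.
\end{lem}

\begin{proof}
Fix a non-integral $t\in(0,\gamma)$. By \eqref{e-A} and \eqref{e-basic}, $U_t\lambda$ is finite $\lambda$-a.e. By \eqref{e-UV} and Fubini's theorem, for almost every $\ba$ the function $V^\ba_t\lambda$ is finite $\lambda$-a.e., and hence $\underline d(\lambda^\ba,z)\ge t$ for $\lambda^\ba$-a.e.\ $z$. By the mass distribution principle, $\lambda^\ba$ vanishes on Borel sets of dimension less than $t$. Let $t\uparrow\gamma$ along a sequence.
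\end{proof}

\begin{lem}[\cite{Fal99}]\label{lem-tau}
Suppose that $0<q<1$ and $s<1$, or that $1<q\le2$ and $0<s<d$. Then $\tau(\mu^\ba,q)\ge D(q)$ for almost every $\ba$.
\end{lem}

\begin{proof}
Let $\{B_j\}$ be disjoint balls of radius $r<1$. Denote by $M_t$ the sum in \eqref{e-series}.

Let $q<1$ and $t\in(s,1)$, so that $M_t<\infty$. Let $\mathcal C$ be the set of words $I$ with $\|T_I\|\le r$ that have no proper prefix with this property. Their cylinders partition $\Sigma$. For $I\in\mathcal C$, we have $\phi^t(T_I)\ge(cr)^t$, and $\pi^\ba[I]$ meets at most $(R+2)^d$ of the balls. Since $u\mapsto u^q$ is sub-additive,
$$
\sum_j\mu^\ba(B_j)^q\le(R+2)^d\sum_{I\in\mathcal C}p_I^q\le(R+2)^dM_t\,(cr)^{t(q-1)}.
$$

Let $q>1$ and let $t\in(0,s)$ be non-integral, so that again $M_t<\infty$. Since $B_j\subset B_{2r}(z)$ for all $z\in B_j$,
$$
\sum_j\mu^\ba(B_j)^q\le\int\mu^\ba(B_{2r}(\pi^\ba x))^{q-1}d\mu(x)\le(2r)^{t(q-1)}\int(V_t^\ba\mu)^{q-1}d\mu .
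$$
The last integral is finite for almost every $\ba$. Indeed, $u\mapsto u^{q-1}$ is concave and sub-additive, so \eqref{e-UV} gives
$$
\int_{|\ba|\le\rho}\int(V_t^\ba\mu)^{q-1}d\mu\,d\ba\le C'\int(U_t\mu)^{q-1}d\mu\le C'(1+M_t).
$$

In both cases $\tau(\mu^\ba,q)\ge t(q-1)$ for almost every $\ba$. Let $t\to s$ along a sequence.
\end{proof}

\subsection{A criterion for the multifractal formalism}
The covering bound \eqref{e-cover} below is classical \cite{BMP92,Ols95}, and the way we use it is taken from \cite{BF13}.

\begin{lem}\label{lem-crit}
Let $\xi,\nu$ be compactly supported probability measures on $\R^d$. Let $q>0$, and let $\alpha,D$ be real numbers with $\tau(\xi,q)\ge D$ and $\gamma:=\alpha q-D>0$. Suppose that $\nu$ vanishes on Borel sets of dimension less than $\gamma$, and that $\underline d(\xi,z)\le\alpha$ for $\nu$-a.e.\ $z$. Then
$$\tau(\xi,q)=D,\qquad\dim_H\underline E(\xi,\alpha)=\gamma.$$
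If moreover $\overline d(\xi,z)\le\alpha$ for $\nu$-a.e.\ $z$, then $\dim_HE(\xi,\alpha)=\gamma$.
\end{lem}

\begin{proof}
For $\beta\in\R$, the set $A_\beta=\{z:\underline d(\xi,z)\le\beta\}$ satisfies
\begin{equation}\label{e-cover}
\dim_HA_\beta\le\max\{0,\ \beta q-\tau(\xi,q)\}.
\end{equation}
To see this, let $\beta'>\beta$ and $b<\tau(\xi,q)$. For $r=2^{-n}$, choose a maximal disjoint family of balls of radius $r$, centered in ${\rm supp}\,\xi$, with mass at least $r^{\beta'}$. For large $n$ it has at most $r^{b-\beta'q}$ members. Each point of $A_\beta$ lies in one of the doubled balls for infinitely many $n$. Hence $\dim_HA_\beta\le\max\{0,\beta'q-b\}$, and \eqref{e-cover} follows.

By \eqref{e-cover}, $\nu(A_\beta)=0$ for every $\beta<\alpha$. So $\nu$ is carried by $\underline E(\xi,\alpha)$, and
$$
\gamma\le\dim_H\underline E(\xi,\alpha)\le\max\{0,\ \alpha q-\tau(\xi,q)\}\le\gamma .
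$$
This gives both equalities. Under the last hypothesis, $\nu$ is even carried by the subset $E(\xi,\alpha)$ of $\underline E(\xi,\alpha)$.
\end{proof}

\section{Measures associated with the derivatives of $D$}\label{S-3}

\subsection{General matrices and $0<q<1$}
The measure in the next proposition is an equilibrium state, as in \cite[Section 3]{BF13}. We obtain it from Misiurewicz's averaging argument (see \cite[Chapter 9]{Wal82}, and \cite{Kae04,CFH08} for sub-additive versions), letting the parameter tend to $q$ during the averaging.

\begin{pro}\label{pro-small}
Let $0<q<1$ and $s<1$. Then $D$ is concave near $q$. If $\alpha\in\{D'(q-),D'(q+)\}$, then $\gamma>0$, and there is a probability measure $\eta$ on $\Sigma$ such that
\begin{equation}\label{e-eta}
\lim_{n\to\infty}\frac{\log p_{x|n}}{\log\|T_{x|n}\|}=\alpha,\qquad
\lim_{n\to\infty}\frac{\log\eta[x|n]}{\log\|T_{x|n}\|}=\gamma\qquad\text{for $\eta$-a.e. }x.
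\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1. The function $D$ near $q$.} For $0<u<1$ and $v\le0$, the sums $Z_n(u,v)=\sum_{I\in\Sigma_n}p_I^u\|T_I\|^{-v}$ are sub-multiplicative in $n$. So $\frac1n\log Z_n(u,v)$ converges to its infimum $P(u,v)$, and $P$ is convex by H\"older's inequality. In the variable $v$, the difference quotients of $P$ lie in $[\log2,\log(1/c)]$, and $P(u,0)>0$. Thus $P(u,\cdot)$ has a unique zero $\Delta(u)<0$. Since $\{P\le0\}$ is convex, $\Delta$ is concave and hence continuous.

For $t\le1$, the series \eqref{e-series} at $u$ is $\sum_nZ_n(u,(u-1)t)$, which converges exactly when $t>\Delta(u)/(u-1)$. Hence $s(u)=\Delta(u)/(u-1)$ as soon as either side is less than $1$. It follows that $D=\Delta$ near $q$. For $u$ near $q$, writing $Z_n(u)=Z_n(u,D(u))$, we therefore have
$$
D(u)<0,\qquad 0\le\log Z_n(u)=o(n).
$$

\emph{Step 2. Weights on words.} For a probability vector $w$ on $\Sigma_n$, put
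$$
h(w)=-\frac1n\sum_Iw_I\log w_I,\quad H(w)=-\frac1n\sum_Iw_I\log p_I,\quad \chi(w)=-\frac1n\sum_Iw_I\log\|T_I\|.
$$
These quantities are uniformly bounded, and $H,\chi$ are bounded away from $0$. For a measure $\nu$ on $\Sigma$, let $\nu|n=(\nu[I])_{I\in\Sigma_n}$. If $\nu$ is $\sigma$-invariant, let $h(\nu),H(\nu),\chi(\nu)$ be the limits of the values at $\nu|n$. Set $G_u=h-uH+D(u)\chi$. By Jensen's inequality,
$$
G_u(w)=\frac1n\sum_Iw_I\log\frac{p_I^u\|T_I\|^{-D(u)}}{w_I}\le\frac1n\log Z_n(u),
$$
with equality when $w_I$ is proportional to $p_I^u\|T_I\|^{-D(u)}$. In particular,
\begin{equation}\label{e-G}
G_u(\nu)\le0\qquad\text{for all invariant $\nu$ and all $u$ near $q$.}
\end{equation}
Let $\kappa=1$ if $\alpha=D'(q+)$ and $\kappa=-1$ otherwise, and put $K=\kappa(\alpha\chi-H)$. By the definition of $\alpha$,
\begin{equation}\label{e-K}
G_{q+\kappa\delta}=G_q+\delta K+o(\delta)\qquad\text{uniformly as }\delta\downarrow0.
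\end{equation}

Choose $\delta_n\downarrow0$ so slowly that $\frac1n\log Z_n(q)=o(\delta_n)$, and let $u_n=q+\kappa\delta_n$. Let $w_n$ be the vector on $\Sigma_n$ that gives equality above for $u=u_n$. Then $G_{u_n}(w_n)\ge0$, while $G_q(w_n)\le o(\delta_n)$. So \eqref{e-K} yields
\begin{equation}\label{e-wn}
G_q(w_n)\to0,\qquad\liminf_{n\to\infty}K(w_n)\ge0.
\end{equation}

\emph{Step 3. Averaging.} Take any probability measure $\lambda_n$ on $\Sigma$ with $\lambda_n|n=w_n$, and put $\nu_n=\frac1n\sum_{j=0}^{n-1}\lambda_n\circ\sigma^{-j}$. Then $H(\nu_n|1)=H(w_n)$. Fix $l$. Cut $\{1,\dots,n\}$ into intervals of length $l$ and two shorter end pieces, and average over the $l$ ways of doing so. Since entropy is sub-additive and concave, and the norm is sub-multiplicative, we get
$$
h(\nu_n|l)\ge h(w_n)-O(l/n),\qquad \chi(\nu_n|l)\le\chi(w_n)+O(l/n).
$$
Along a subsequence, $\nu_n$ converges weakly to an invariant measure $\nu$, and $h(w_n)$, $H(w_n)$, $\chi(w_n)$ converge to limits $h_0,H_0,\chi_0$. Letting $n\to\infty$ and then $l\to\infty$ gives $h(\nu)\ge h_0$, $H(\nu)=H_0$ and $\chi(\nu)\le\chi_0$. As $D(q)<0$, it follows from \eqref{e-G} and \eqref{e-wn} that
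$$
0\ge G_q(\nu)\ge h_0-qH_0+D(q)\chi_0=0 .
$$
Hence $G_q(\nu)=0$ and $\chi(\nu)=\chi_0$, and then $K(\nu)\ge0$ by \eqref{e-wn}.

\emph{Step 4. An ergodic component.} Each of $h(\nu),H(\nu),\chi(\nu)$ is the average of its values on the ergodic components $\eta$ of $\nu$. For $h$ this is \cite[Theorem 8.4]{Wal82}, and for $H$ and $\chi$ it is bounded convergence. By \eqref{e-G}, almost every component has $G_q(\eta)=0$, and then $K(\eta)\le0$ by \eqref{e-G} and \eqref{e-K}. Since $K(\nu)\ge0$, there is an ergodic $\eta$ with $G_q(\eta)=K(\eta)=0$, that is,
$$
H(\eta)=\alpha\chi(\eta),\qquad h(\eta)=\gamma\chi(\eta).
$$
In particular $\alpha>0$, so $\gamma=\alpha q-D(q)>0$. By the theorems of Birkhoff, Kingman and Shannon--McMillan--Breiman, the sequences $-\frac1n\log p_{x|n}$, $-\frac1n\log\|T_{x|n}\|$ and $-\frac1n\log\eta[x|n]$ converge $\eta$-a.e.\ to $H(\eta)$, $\chi(\eta)$ and $h(\eta)$ respectively. This proves \eqref{e-eta}.
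\end{proof}

\subsection{Diagonal matrices and $q>1$}
Given $k\in\{0,\dots,d-1\}$, put
$$
r_I=\alpha_{k+1}(T_I),\qquad N_I=\prod_{j=1}^k\frac{\alpha_j(T_I)}{r_I},
$$
so that $\phi^t(T_I)=N_Ir_I^t$ for $k\le t\le k+1$. For the matrices of Theorem \ref{thm-main}(ii), all singular values are multiplicative: $\alpha_j(T_{IJ})=\alpha_j(T_I)\alpha_j(T_J)$. Hence so are $r_I$, $N_I$ and $\phi^t(T_I)$.

\begin{pro}\label{pro-large}
Let the $T_i$ be as in Theorem \ref{thm-main}(ii), let $q>1$, and suppose that $s\in(k,k+1)$. Then $\alpha=D'(q)$ exists and $\gamma\le s$. Moreover, $w_i=p_i^qN_i^{1-q}r_i^{-D(q)}$ defines a probability vector $w$, and
\begin{gather}
\sum_iw_i\log\frac{p_i}{N_ir_i^\alpha}=0,\label{e-alpha}\\
\sum_iw_i\log\frac{w_i}{N_ir_i^\gamma}=0,\qquad\sum_ip_i\log\frac{p_i}{N_ir_i^\gamma}\le0.\label{e-gamma}
\end{gather}
\end{pro}

\begin{proof}
For $u>1$, the series \eqref{e-series} at $u$ is geometric. Its ratio $\sum_i\phi^t(T_i)^{1-u}p_i^u$ is continuous and strictly increasing in $t$, and $s(u)$ is the value of $t$ at which it equals $1$. By the implicit function theorem, $D$ is therefore smooth near $q$ and satisfies
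$$
\sum_ip_i^uN_i^{1-u}r_i^{-D(u)}=1
$$
there. So $w$ is a probability vector, and differentiating at $u=q$ gives \eqref{e-alpha}. Next observe that
$$
\frac{w_i}{N_ir_i^\gamma}=\Big(\frac{p_i}{N_ir_i^\alpha}\Big)^q,\qquad
\frac{w_i}{p_i}=\Big(\frac{p_i}{N_ir_i^s}\Big)^{q-1}.
$$
The first identity gives the equality in \eqref{e-gamma}. By Jensen's inequality, $\sum_ip_i\log(w_i/p_i)\le0\le\sum_iw_i\log(w_i/p_i)$. Since $q>1$, the second identity and \eqref{e-alpha} turn this into
$$
\sum_ip_i\log\frac{p_i}{N_ir_i^s}\ \le\ 0\ \le\ (\alpha-s)\sum_iw_i\log r_i .
$$
The right-hand inequality shows that $\alpha\le s$, so $\gamma=s+q(\alpha-s)\le s$. The left-hand one then gives the inequality in \eqref{e-gamma}.
\end{proof}

\section{Upper bounds for local dimensions}\label{S-4}

Everything in this section holds for every $\ba\in\R^{md}$. The first bound is enough for part (i) and for $k=0$.

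\begin{lem}\label{lem-easy}
If $\log p_{x|n}/\log\|T_{x|n}\|\to\alpha$, then $\overline d(\mu^\ba,\pi^\ba x)\le\alpha$.
\end{lem}

\begin{proof}
Given a small $r$, let $n$ be the least integer with $R\|T_{x|n}\|\le r$. Then $B_r(\pi^\ba x)$ contains $\pi^\ba[x|n]$, so it has mass at least $p_{x|n}$. By \eqref{e-basic}, $\log r=\log\|T_{x|n}\|+O(1)$.
\end{proof}

For $k>0$ we use the pigeonhole principle inside one cylinder. Put $R'=(\sqrt d+2)R$.

\begin{lem}\label{lem-pigeon}
Let $I\in\Sigma_n$ and $\epsilon>0$, and let $l\ge1$ satisfy $2^{-(n+l)}\le c^n$. There is a set $\mathcal B\subset\Sigma_l$ with $\sum_{J\in\mathcal B}p_J\le\epsilon$ such that
$$
\mu^\ba\big(B_{R'r_I}(\pi^\ba x)\big)\ge\frac{\epsilon\,p_I}{2^kN_I}\qquad\text{whenever $x\in[IJ]$ and $J\in\Sigma_l\setminus\mathcal B$.}
$$
\end{lem}

\begin{proof}
The box containing $\pi^\ba[I]$ can be covered by at most $2^kN_I$ cubes of side $Rr_I$. Assign each $J\in\Sigma_l$ to one cube that meets $\pi^\ba[IJ]$. Call a cube \emph{light} if the words assigned to it have total weight $\sum p_J<\epsilon/(2^kN_I)$. Let $\mathcal B$ consist of the words assigned to light cubes, so that $\sum_{J\in\mathcal B}p_J\le\epsilon$.

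Each set $\pi^\ba[IJ]$ has diameter at most $R2^{-(n+l)}\le Rr_I$. So if $x\in[IJ]$, the ball $B_{R'r_I}(\pi^\ba x)$ contains $\pi^\ba[IJ']$ for every $J'$ assigned to the same cube as $J$. Its mass is thus at least $p_I\sum_{J'}p_{J'}$, which gives the claim when that cube is not light.
\end{proof}

\begin{pro}\label{pro-alt}
In the setting of Proposition \ref{pro-large}, let $\lambda$ be the product measure on $\Sigma$ under which the digit $x_n$ has law
$$
p\ \text{ if }(2j)!<n\le(2j+1)!\text{ for some }j\ge1,\qquad w\ \text{ otherwise.}
$$
Then $\underline d(\mu^\ba,\pi^\ba x)\le\alpha$ for $\lambda$-a.e.\ $x$.
\end{pro}

\begin{proof}
Put $n_j=(2j)!$, $l_j=(2j+1)!-n_j$ and $I_j=x|n_j$. Among the first $n_j$ digits, at most $(2j-1)!=o(n_j)$ have law $p$. By \eqref{e-alpha} and the strong law of large numbers for uniformly bounded independent variables,
\begin{equation}\label{e-slln}
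\log(p_{I_j}/N_{I_j})=\alpha\log r_{I_j}+o(n_j)\qquad\text{for $\lambda$-a.e. }x.
\end{equation}
For large $j$ we have $2^{-(2j+1)}\le c$, so Lemma \ref{lem-pigeon} applies with $I=I_j$, $l=l_j$ and $\epsilon=j^{-2}$. Conditionally on $I_j$, the next $l_j$ digits form a given word $J$ with probability exactly $p_J$. They therefore fall in $\mathcal B$ with probability at most $j^{-2}$. By the Borel--Cantelli lemma, for $\lambda$-a.e.\ $x$ and all large $j$,
$$
\mu^\ba\big(B_{R'r_{I_j}}(\pi^\ba x)\big)\ge\frac{p_{I_j}}{2^kj^2N_{I_j}} .
$$
By \eqref{e-slln} and $r_{I_j}\le2^{-n_j}$, the right side equals $r_{I_j}^{\,\alpha+o(1)}$.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}\label{S-5}

The derivatives in the statement exist by Propositions \ref{pro-small} and \ref{pro-large}. In both parts $s<d$, so $\tau(q)=D(q)$. Also $0<\gamma\le d$, by the hypotheses and Proposition \ref{pro-small}. Lemma \ref{lem-tau} gives $\tau(\mu^\ba,q)\ge D(q)$ for almost every $\ba$.

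We apply Lemma \ref{lem-crit} with $\xi=\mu^\ba$ and $\nu=\lambda^\ba$, checking its hypothesis on sets of small dimension by Lemma \ref{lem-dim}. It thus suffices to find a measure $\lambda$, independent of $\ba$, that satisfies \eqref{e-A} and such that for every $\ba$ and $\lambda$-a.e.\ $x$,
$$
\overline d(\mu^\ba,\pi^\ba x)\le\alpha\quad\text{(part (i), and $k=0$)},\qquad
\underline d(\mu^\ba,\pi^\ba x)\le\alpha\quad(k>0).
$$
The level sets will then have dimension $\gamma>0$, and in particular be non-empty.

\smallskip
\emph{Part} (i). Take the measure $\eta$ of Proposition \ref{pro-small}. Since $\gamma\le1$, we have $\phi^\gamma(T_I)=\|T_I\|^\gamma$, so the second limit in \eqref{e-eta} gives \eqref{e-A}. The first limit and Lemma \ref{lem-easy} give the bound on $\overline d$.

\smallskip
\emph{Part} (ii). Since $\gamma\in(k,k+1)$, we have $\phi^\gamma(T_I)=N_Ir_I^\gamma$. Let $\lambda$ be any product measure whose factors are each $p$ or $w$. Then $\log(\lambda[x|n]/\phi^\gamma(T_{x|n}))$ is a sum of $n$ independent, uniformly bounded variables, and their means are non-positive by \eqref{e-gamma}. So \eqref{e-A} holds by the strong law of large numbers.

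If $k=0$, take $\lambda=w^\N$. Here $N_I=1$ and $r_I=\|T_I\|$, so \eqref{e-alpha} and the strong law show that Lemma \ref{lem-easy} applies at $\lambda$-a.e.\ $x$. If $k>0$, take the measure of Proposition \ref{pro-alt}. \qed

\section{Final remarks}\label{S-6}

\begin{itemize}
\item[(i)] In part (ii), the form of the matrices was used only through the multiplicativity of their singular values. The same proof therefore covers diagonal matrices with $\frac12>|t_{i,1}|\ge\dots\ge|t_{i,d}|>0$, and it also covers $q=2$. The assumption $\alpha q-D(q)<k+1$ is automatic, because $\gamma\le s$.

\item[(ii)] Proposition \ref{pro-alt} controls $\mu^\ba$ only along a sparse sequence of radii, which is exactly what the statement about $\underline E(\mu^\ba,\alpha)$ requires. Like Theorem \ref{thm-main} itself, our argument gives no lower bound for $\dim_HE(\mu^\ba,\alpha)$ when $k>0$.
\end{itemize}

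\end{document}
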